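\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gav}[1]{\langle #1\rangle_{\mathrm{Gr}}}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[$a$-Points on the critical line]{Fewer than a quarter of the $a$-points of the Riemann zeta-function lie on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26, 60F05.}

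\begin{abstract}
Let $a$ be a nonzero complex number. We prove unconditionally that the proportion of the
nontrivial solutions of $\z(s)=a$ with $\Re s=1/2$ is at most
$(224+\pi)/(960+2\pi)=0.23506\ldots$. The previous bound, due to Lester, was one-half.
The proof also gives a lower bound in Selberg's central limit theorem at shifted Gram
points, and shows that $\z(\frac12+it)\ne0$ at more than $52.98\%$ of these points.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$ and fix a complex number $a\neq0$. An $a$-point of the Riemann
zeta-function is a root $\beta_a+i\gamma_a$ of $\z(s)-a$, and it is called nontrivial if
$\beta_a>0$. The number $N_a(T)$ of nontrivial $a$-points with $1<\gamma_a\le T$, counted
with multiplicity, satisfies
\begin{equation}\label{count}
N_a(T)=\frac{T}{2\pi}\log T+O(T).
\end{equation}
Levinson \cite{Lev} proved that almost all of them are arbitrarily close to the line
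$\sigma=1/2$. The comparatively few in strips to the right of this line have been counted
with good precision by Lamzouri, Lester and Radziwi{\l}{\l} \cite{LLR} and by Ha and Lee \cite{HL}.

Much less is known about the line itself. It carries more than two-thirds of the zeros of
$\z(s)$ (see \cite{AF}), whereas Selberg \cite{Sel} conjectured that it carries only
finitely many $a$-points. By work of Banks, Castillo-Garate, Fontana and Morpurgo
\cite{Ban}, the conjecture can fail for only countably many $a$, but this gives no
information about a prescribed value. On the Riemann hypothesis, Selberg showed that
asymptotically at least half of the $a$-points are strictly to the left of the line
(see \cite{Sel}, \cite{Ts}).

Lester \cite{Les} proved without any hypothesis that the proportion of $a$-points on the
critical line is at most $1/2$. He also showed that it is zero if the ordinates of the
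zeros of $\z(s)$ obey a spacing condition, his Hypothesis~S, which follows from the pair
correlation conjecture. We know of no improvement of the constant $1/2$, even on the
Riemann hypothesis.

In this paper we reduce the constant unconditionally to $0.23506\ldots$. We do not prove
that the proportion is zero, and that problem remains open.

\section{Main Results}

Let $\theta(t)$ be the Riemann--Siegel theta function, so that
$e^{i\theta(t)}\z(\frac12+it)$ is real. Fix $\phi\in\R$. As in \cite{Les}, the
\emph{shifted Gram points} are the solutions $g\ge10$ of
\[
\theta(g)\equiv-\phi\pmod\pi .
\]
There are $\sim\frac{T}{2\pi}\log T$ of them in $(T,2T]$, and consecutive ones are
$\sim 2\pi/\log T$ apart. For moments of $\z(s)$ at these points see \cite{KS} and
\cite{HK}. Put $\Psi=\frac12\log\log T$ and
\[
\mathcal D_T(\alpha,\beta)=\frac{1}{\frac{T}{2\pi}\log T}\sum_{T<g\le2T}
\one_{[\alpha,\beta]}\Big(\log|\z(\tfrac12+ig)|\,\Psi^{-1/2}\Big),
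\]
with the convention $\log0=-\infty$. Lester showed that under Hypothesis~S this tends to
the Gaussian measure of $[\alpha,\beta]$. Unconditionally he obtained the Gaussian measure
of $[\alpha,\infty)$ as an upper bound. We sharpen the latter estimate and supply a lower
bound. Let
\[
\kappa=\frac{256}{480+\pi}=0.52986\ldots .
\]

\begin{thm}\label{main}
For fixed real $\phi$ and $\alpha<\beta$ we have
\[
\liminf_{T\to\infty}\mathcal D_T(\alpha,\beta)\ge
\frac{\kappa}{\sqrt{2\pi}}\int_\alpha^\beta e^{-x^2/2}\,dx
\]
and
\[
\limsup_{T\to\infty}\mathcal D_T(\alpha,\beta)\le
\frac{1}{\sqrt{2\pi}}\int_\alpha^\beta e^{-x^2/2}\,dx
+\frac{1-\kappa}{\sqrt{2\pi}}\int_\beta^\infty e^{-x^2/2}\,dx .
\]
\end{thm}

\begin{cor}\label{apoints}
For every complex $a\ne0$,
\[
\limsup_{T\to\infty}\frac1{N_a(T)}\sum_{\substack{0<\gamma_a\le T\\ \beta_a=1/2}}1
\le\frac{1-\kappa}{2}=\frac{224+\pi}{960+2\pi}<\frac4{17}.
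\]
\end{cor}

\begin{cor}\label{nonvan}
For every fixed $\phi$, we have $\z(\frac12+ig)\ne0$ for at least
$(\kappa+o(1))\frac{T}{2\pi}\log T$ of the shifted Gram points $T<g\le 2T$.
\end{cor}

The obstacle to a central limit theorem at the points $g$ is that many of them might be
extremely close to zeros of $\z(s)$. To limit this we take a mollifier $M(s)$ and bound the
mean square of $1-\lambda\Re(\z M)(\frac12+ig)$ for a suitable constant $\lambda$. The mean
is weighted by a polynomial in a short sum over primes, and the bound turns out to be
insensitive to the weight. A point $g$ can be the ordinate of a critical $a$-point, apart
from few exceptions, only if $\z M$ is small there and the prime sum is positive. This
accounts for the two factors in $(1-\kappa)/2$.

Several of the ingredients come from earlier work. The reduction to shifted Gram points is
Lester's, and he raised the possibility of mollifying $\z(\frac12+ig)-a$. Taking the real
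part of $\z M$ amounts to using the two-piece mollifier of Michel and VanderKam \cite{MV}.
Related mollified moments, for Dirichlet $L$-functions with restricted root number, were
studied by Earnst \cite{Ea}. The idea of converting a non-vanishing argument into a
distribution result by twisting with a prime sum appears in Bui, Evans, Lester and Pratt
\cite{BELP} and in Radziwi{\l}{\l} and Soundararajan \cite{RS2}. Section~4 adapts Conrey's mean
value theorem \cite{Con}, with the off-diagonal terms arranged as in \cite{BCR} and the main
terms evaluated by Fourier inversion as in \cite{Pol}. The use of the large sieve in
Section~5 follows \cite{CGG} and \cite{BH}.

A mollifier of length $T^{1/2}$ leads to the constant $1/4$ in Corollary~\ref{apoints}.
With Conrey's length $T^{4/7}$, Poisson summation over $g$ produces the mean value of
$e^{4i\theta(t)}(\z M)^2$, which we are unable to evaluate. We show that only a small
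triangular range of the summation variables can contribute to it, and we bound that
contribution by Cauchy's inequality. This is the source of the $\pi$ in $\kappa$. Even if
every moment had its expected value, length $T^\nu$ would give only $1/(2+4\nu)$, so this
argument cannot reach zero with a fixed $\nu$.

The corollaries are deduced as follows.

\begin{proof}[Proof of Corollary \ref{apoints}]
Take $\phi=\arg a$, and suppose that $\z(\frac12+it)=a$ with $t\ge10$. Then
$e^{i\theta(t)}a$ is real, so $t$ is a shifted Gram point. This $a$-point is simple, because
$\Re\frac{\z'}{\z}(\frac12+it)=-\theta'(t)\ne0$. Hence, for fixed $\delta>0$ and large $T$,
there are at most $\mathcal D_T(-\delta,\delta)\frac T{2\pi}\log T$ critical $a$-points
with $T<\gamma_a\le2T$. Theorem~\ref{main}, with $\delta\to0$, bounds their number by
$(\frac{1-\kappa}2+o(1))\frac T{2\pi}\log T$. Now sum over dyadic intervals and use
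\eqref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonvan}]
Let $\alpha\to-\infty$ and $\beta\to\infty$ in the lower bound of Theorem~\ref{main}.
\end{proof}

\section{Preliminary Lemmas}

Throughout, $L=\log T$, $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. The letter
$A$ denotes an arbitrarily large constant, and $C$ a constant that may change from line to
line. For the large sieve, the Siegel--Walfisz theorem, Vaughan's identity and Weil's bound
we refer to \cite{IK}. We write $\z(s)=\chi(s)\z(1-s)$ and
\[
X(t)=e^{2i\theta(t)}=1/\chi(\tfrac12+it).
\]

Fix a smooth $w\ge0$ with compact support in $(1,2)$ and $\int w=1$. Define
\[
\av F=\frac1T\int w\Big(\frac tT\Big)F(t)\,dt,\qquad
\gav F=\frac1T\sum_g\frac{\pi}{\theta'(g)}w\Big(\frac gT\Big)F(g).
\]
For smooth $F$, Poisson summation in the variable $(\theta(t)+\phi)/\pi$ gives
\begin{equation}\label{poisson}
\gav F=\sum_{k\in\Z}e^{2ik\phi}\av{X^kF}.
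\end{equation}
Let $y=T^{1/\Psi}$, let $Q$ be a fixed real polynomial, and put
\[
P(t)=\Psi^{-1/2}\sum_{p\le y}\frac{\cos(t\log p)}{p^{1/2}},\qquad W(t)=Q(P(t)).
\]
Expanding, we have
\[
W(t)=\sum_{u,v}c(u,v)\,u^{-1/2-it}v^{-1/2+it}.
\]
Here $u,v\le T^{o(1)}$ have no prime factor exceeding $y$, and $c(u,v)$ is a sum of $O(1)$
products of a bounded function of $u$ and a bounded function of $v$. We denote Gaussian
means by $\m(F)=(2\pi)^{-1/2}\int F(x)e^{-x^2/2}dx$.

\begin{lem}\label{osc}
Let $w_1$ be smooth and supported in $[1,2]$, let $x>0$, and put
$I_k(x)=\int w_1(t/T)X(t)^kx^{-it}\,dt$. If $\delta>0$ is fixed and
$|k-\frac{\log x}L|\ge\delta(1+|k|)$, then $I_k(x)\ll((1+|k|)T)^{-A}$. Moreover,
\[
I_1(x)=2\pi x^{1/2}e(-x)w_1(2\pi x/T)+O(T^{-1/2})\qquad(T/20\le x\le T),
\]
and $I_1(x)\ll T^{-A}$ for all other $x$. The implied constants depend linearly on bounds
for finitely many derivatives of $w_1$.
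\end{lem}

\begin{proof}
Stirling's formula gives $2\theta(t)=t\log\frac t{2\pi e}-\frac\pi4+O(1/t)$, and this may be
differentiated. The asymptotic formula follows by stationary phase at $t=2\pi x$, and the
upper bounds by repeated integration by parts.
\end{proof}

By a \emph{smooth sum} we mean a function of $t\in[T,2T]$ of the form
\[
S(t)=\sum_{m_1,\dots,m_r\ge1}H\Big(\frac tT;\frac{\log m_1}L,\dots,\frac{\log m_r}L\Big)
\prod_{j=1}^r\frac{f_j(m_j)}{m_j^{1/2+i\nu_jt}},
\]
where each $f_j$ is $1$ or $\mu$, and each $\nu_j$ is $\pm1$. The weight $H$ is smooth on
$[1,2]\times\R^r$. It may depend on $T$, but its support and each of its derivatives are
bounded independently of $T$. We call $m_j$ \emph{direct} if $\nu_j=1$ and \emph{conjugate}
if $\nu_j=-1$. Put $\epsilon_j=1$ if $f_j=1$ and $\epsilon_j=-1$ if $f_j=\mu$. The
\emph{signature} of $S$ is the pair $(\Delta_+,\Delta_-)$, where
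$\Delta_\pm=\sum_{\nu_j=\pm1}\epsilon_j$.

Fix a smooth $\upsilon$ with compact support in $(-1,\frac54)$ that equals $1$ on
$[0,\frac65]$. We shall use the standard approximation
\begin{equation}\label{zetasum}
\z(s)=\sum_{n\ge1}\upsilon\Big(\frac{\log n}L\Big)n^{-s}+O(T^{-A})
\qquad(0\le\sigma\le1,\ T\le t\le2T).
\end{equation}

\begin{lem}\label{reflect}
Let $S$ be a smooth sum in which $m_1$ is direct and $f_1=1$. Then $XS=S^*+O(T^{-A})$, where
$S^*$ is a smooth sum of the same form except that $m_1$ is conjugate. Its weight is
supported in the image of the support of $H(t/T;z_1,\dots,z_r)$ under
$z_1\mapsto L^{-1}\log(t/2\pi)-z_1$.
\end{lem}

We refer to this operation as \emph{reflecting} $m_1$.

\begin{proof}
Fix $t$ and the other variables, write $h(z_1)$ for the weight, and let $s=\frac12+it$. The
function $\tilde h(\omega)=L\int h(z)T^{\omega z}dz$ is $\ll T^C(1+|\omega|)^{-A}$ for
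$|\Re\omega|\le1$, and
\[
\sum_nh\Big(\frac{\log n}L\Big)n^{-s}=\frac1{2\pi i}\int_{(1)}\tilde h(\omega)\z(s+\omega)\,d\omega .
\]
Move the contour to $\Re\omega=-1$. The pole at $\omega=1-s$ and the range
$|\omega|>T^{1/4}$ are negligible. In the remaining range Stirling's formula gives
\[
X(t)\chi(s+\omega)=\Big(\frac t{2\pi}\Big)^{-\omega}
\Big(\sum_{0\le j<J}p_j(\omega)t^{-j}+O(T^{-J/2})\Big)
\]
for certain polynomials $p_j$. Take $J$ large, expand $\z(1-s-\omega)$ and invert the
transform. The result is $\sum_nh^*(L^{-1}\log\frac t{2\pi n})n^{s-1}$, where
$h^*=\sum_{j<J}t^{-j}p_j(-L^{-1}\frac d{dz})h$.
\end{proof}

Let $U_p$ be independent random variables, uniform on the unit circle. Given
$\epsilon_j,\nu_j$ as above and complex $\xi_j$ with $|\Re\xi_j|\le2$, define
\[
Y_p=\frac{\Re U_p}{\sqrt{p\Psi}},\qquad
R_p=\prod_j\big(1-U_p^{\nu_j}p^{-1/2-\xi_j/L}\big)^{-\epsilon_j},\qquad
\mathcal E=\E\Big[Q\Big(\sum_{p\le y}Y_p\Big)\prod_{p\le y}R_p\Big].
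\]
Put $\Xi=2+\sum_j|\xi_j|$ and $\delta_p=\min(1,\Xi L^{-1}\log p)$. Splitting the sum at
$T^{1/\Xi}$, we see that
\begin{equation}\label{deltap}
\sum_{p\le y}\frac{\delta_p}p\ll\min\Big(\log\Xi,\ \frac\Xi\Psi\Big).
\end{equation}

\begin{lem}\label{euler}
We have $\mathcal E\ll\Xi^CL^{\Delta_+\Delta_-+o(1)}$. If $\Delta_+=\Delta_-=0$, then
$\mathcal E\ll\Xi^C$, and $\mathcal E\to\m(Q)$ as $T\to\infty$ for fixed $\xi_j$.
\end{lem}

\begin{proof}
By Cauchy's formula it suffices to prove the same statements for
$\prod_{p\le y}\E[R_pe^{\omega Y_p}]$, uniformly in $|\omega|\le1$, with the limit
$e^{\omega^2/2}$. Let $R_p^0$ be the value of $R_p$ when every $\xi_j$ is zero. In the
expansion in powers of $p^{-1/2}$ the linear terms have mean zero, and
$p^{-\xi_j/L}=1+O(\delta_p)$. Hence
\[
\E[R_pe^{\omega Y_p}]=\E[R^0_pe^{\omega Y_p}]+O\Big(\frac{\delta_p}p\Big)
=1+\frac{\Delta_+\Delta_-}p+O\Big(\frac1{p\sqrt\Psi}+\frac1{p^2}+\frac{\delta_p}p\Big).
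\]
Since $\sum_{p\le y}1/p\sim2\Psi=\log L$, the first claim follows from \eqref{deltap}. If
$\Delta_\pm=0$, then $R_p^0=1$ and
$\E[e^{\omega Y_p}]=1+\omega^2/(4p\Psi)+O((p\Psi)^{-2})$. Another application of
\eqref{deltap} gives the remaining claims.
\end{proof}

\begin{lem}\label{diag}
Let $S$ be a smooth sum and let $\delta>0$ be fixed.
\begin{enumerate}
\item[(i)] Suppose that the product of the direct variables is at most $T^{1-\delta}$
throughout the sum, or that this holds for the conjugate variables. If
$\Delta_+\Delta_-<0$, then $\av{SW}=o(1)$.
\item[(ii)] Suppose that all variables are direct, that $\Delta_+=0$, and that $H$ is
independent of $t$ and $T$. Then $\av{SW}\to H(0,\dots,0)\,\m(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $SW$ is a sum of terms involving $(m/n)^{-it}$ with
$\min(m,n)\le T^{1-\delta+o(1)}$, where we may suppose $\delta<1$. Those with $m\ne n$ are
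negligible, by integration by parts. Write
$\int w(x)H(x;\mathbf z)\,dx=\int\hat H(\boldsymbol\xi)e^{-\boldsymbol\xi\cdot\mathbf z}d\boldsymbol\xi$,
where the integral is over the lines $\Re\xi_j=1$ and $\hat H\ll\Xi^{-A}$. The terms with
$m=n$ contribute
\[
\int\hat H(\boldsymbol\xi)\,\mathcal E\prod_{p>y}\E[R_p]\,d\boldsymbol\xi .
\]
The product is $\ll\exp(C\sum_{p>y}p^{-1-2/L})\ll\Psi^C$, and in case (ii) it equals $1$.
Now apply Lemma~\ref{euler} and dominated convergence.
\end{proof}

Deshouillers and Iwaniec \cite[Lemma 1]{DI} (see also \cite[Section 2]{BCR}) proved that for
$K,J,N,B\ge1$ and $|\gamma(n,b)|\le1$,
\begin{multline}\label{DI}
\sum_{k\le K}\sum_{\substack{j\le J\\(j,k)=1}}
\bigg|\sum_{n\le N}\sum_{\substack{b\le B\\(b,k)=1}}\gamma(n,b)\,
e\Big(\frac{n\overline{bj}}k\Big)\bigg|\\
\ll(KJNB)^{\frac12+\eps}\Big\{(KJ)^{\frac12}
+(N+B)^{\frac14}\big[KJ(N+B)(K+B^2)+NB^2J^2\big]^{\frac14}\Big\}.
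\end{multline}
The following consequence is essentially due to Conrey \cite{Con}.

\begin{lem}\label{kloos}
Fix $\nu<4/7$, and let $\delta>0$ be sufficiently small in terms of $\nu$. Suppose that
$M,K\le T^\nu$ and $1\le N\le MKT^{\delta-1}$. Let $\varrho\le T^\delta$ and $\ell\le T$ be
positive integers, let $I\subset[M,2M]$ be an interval, and let
$|\alpha_n|,|\beta_k|\le1$. Then
\[
\sum_{n\le N}\sum_{k\le K}\alpha_n\beta_k
\sum_{\substack{m\in I\\(m,\ell)=(\varrho m,k)=1}}\mu(m)\,
e\Big(\pm\frac{n\overline{\varrho m}}k\Big)\ll MKT^{-\delta}.
\]
\end{lem}

\begin{proof}
Put $U=T^{1/7}$. The hypotheses give $M\ge U^3$ and $N\le U$. For $m>U$, Vaughan's identity
reads
\[
\mu(m)=(\mu_{>U}*\mu_{>U}*1)(m)-(\mu_{\le U}*\mu_{\le U}*1)(m).
\]
As $M\ge U^3$, this leads to sums over $m=b_1b_2$, with coefficients $\ll T^\eps$, of two
kinds. In the first, $b_1\le U$ and $b_2$ has coefficient $1$. In the second,
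$b_1,b_2\ge U$.

In a sum of the first kind, Weil's bound shows that the sum over $b_2$ is
$\ll T^\eps(n,k)(k^{1/2}+M/(b_1k))$. The total is therefore
\[
\ll T^\eps N(UK^{3/2}+M)\ll MK\,T^{2\delta+3\nu/2-6/7}.
\]
In a sum of the second kind, we restrict $b_i$ to a dyadic range of size $B_i$ and remove
the condition $b_1b_2\in I$ by Perron's formula. By symmetry we may assume that
$U\ll B_1\ll M^{1/2}$. Then \eqref{DI}, with $b=b_1$ and $j=\varrho b_2$, gives
\begin{align*}
&\ll T^{\delta+\eps}(KMN)^{1/2}\Big\{(KM/B_1)^{1/2}+B_1^{1/4}\big[KM(K+M)+NM^2\big]^{1/4}\Big\}\\
&\ll MK\,T^{2\delta}\big(T^{\nu-4/7}+T^{7\nu/8-1/2}\big).
\end{align*}
Since $\nu<4/7$, both bounds are acceptable when $\delta$ is small.
\end{proof}

\section{A Twisted Mean Square Formula}

Call a real smooth function $G(x,z)$ on $\R^2$ \emph{admissible} if it has compact support
in the region $x<4/7$, $z<5/4$. For such $G$ let
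\[
\A_G(t)=\sum_{d,n\ge1}\frac{\mu(d)}{(dn)^{1/2+it}}\,
G\Big(\frac{\log d}L,\frac{\log n}L\Big)
\]
and
\[
\mathcal N(G)=G(0,0)^2+\int_0^1\!\!\int_0^\infty
\Big(\frac{\partial G}{\partial x}-\frac{\partial G}{\partial z}\Big)^2dx\,dz .
\]

\begin{prop}\label{meansq}
For admissible $G$ we have $\av{|\A_G|^2W}\to\mathcal N(G)\,\m(Q)$. The convergence is
uniform over any family of $G$ supported in a fixed compact part of the above region and
having uniformly bounded derivatives of each order.
\end{prop}

We first evaluate the arithmetic sum that will appear. Given $u,v,d_1,d_2$, write
\[
\ell=(ud_1,vd_2),\qquad ud_1=\ell k_1,\qquad vd_2=\ell k_2,
\]
and use the abbreviation
\[
\sumb F=\sum_{u,v,d_1,d_2}\frac{c(u,v)\mu(d_1)\mu(d_2)}{\ell k_1k_2}\,F .
\]

\begin{lem}\label{sigma}
Let $\Re\xi_1=\Re\xi_2=2$ and $|\Re\eta_1|,|\Re\eta_2|\le1$. Put
$\Xi=2+|\xi_1|+|\xi_2|+|\eta_1|+|\eta_2|$ and
\[
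\Sigma(\eta_1,\eta_2)=\sumb d_1^{-\xi_1/L}d_2^{-\xi_2/L}k_2^{-\eta_1/L}k_1^{-\eta_2/L}.
\]
Then $L\,\Sigma(\eta_1,\eta_2)\ll\Xi^C$, and for fixed $\xi_i,\eta_i$,
\[
L\,\Sigma(\eta_1,\eta_2)\to\m(Q)\frac{(\xi_1+\eta_2)(\xi_2+\eta_1)}{\xi_1+\xi_2}.
\]
\end{lem}

\begin{proof}
Form $\mathcal E$ from direct variables $d_1,n_1$ with shifts $\xi_1,\eta_1$ and conjugate
variables $d_2,n_2$ with shifts $\xi_2,\eta_2$, where the $d_i$ carry $\mu$ and the $n_i$
carry $1$. The signature is $(0,0)$. The solutions of $ud_1n_1=vd_2n_2$ are $n_1=k_2r$,
$n_2=k_1r$ with $r\ge1$. Separating the primes up to $y$ from the others, we obtain
\begin{multline*}
\Sigma(\eta_1,\eta_2)=\mathcal E\prod_{p\le y}\big(1-p^{-1-(\eta_1+\eta_2)/L}\big)\\
\times\prod_{p>y}\big(1-p^{-1-(\xi_1+\eta_2)/L}-p^{-1-(\xi_2+\eta_1)/L}+p^{-1-(\xi_1+\xi_2)/L}\big).
\end{multline*}
Compare the two products with the Euler product of
\[
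\frac{\z(1+(\xi_1+\xi_2)/L)}{\z(1+(\xi_1+\eta_2)/L)\,\z(1+(\xi_2+\eta_1)/L)}.
\]
The ratio of the local factors is $1+O(\delta_p/p)$ for $p\le y$ and $1+O(p^{-2})$ for
$p>y$. For $1\le\Re\xi\le4$ we have $L|\xi|^{-2}\ll|\z(1+\xi/L)|\ll L$, and
$\z(1+\xi/L)\sim L/\xi$ if $\xi$ is fixed. The lemma now follows from \eqref{deltap} and
Lemma~\ref{euler}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meansq}]
Let $\hat w(\lambda)=\int w(x)e^{-i\lambda x}dx$. Expanding the square gives
\[
\av{|\A_G|^2W}=\sumb\sum_{n_1,n_2}\Big(\frac{k_1k_2}{n_1n_2}\Big)^{1/2}
\hat w\Big(T\log\frac{k_1n_1}{k_2n_2}\Big)
\prod_{i=1,2}G\Big(\frac{\log d_i}L,\frac{\log n_i}L\Big).
\]
Put $h=k_1n_1-k_2n_2$, $r=n_1/k_2$ and
\[
\Gamma(r)=G\Big(\frac{\log d_1}L,\frac{\log k_2r}L\Big)
G\Big(\frac{\log d_2}L,\frac{\log k_1r}L\Big).
\]
When $h\ne0$ we replace the logarithm in $\hat w$ by $h/(k_1n_1)$, and $n_2$ elsewhere by
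$k_1r$. The terms with $|h|>k_1n_1T^{\eps-1}$ are negligible both before and after this
change. For the others $n_2=k_1r(1+O(T^{\eps-1}))$, and the argument of $\hat w$ changes by
$O(T^{2\eps-1})$. Grouping terms according to the integers $ud_1n_1$ and $vd_2n_2$, we find
that the total error is $\ll T^{4/7+5/4-2+O(\eps)}=o(1)$. Poisson summation over
$n_1\equiv h\bar k_1\pmod{k_2}$ now shows that, up to $o(1)$, our mean value is
\begin{equation}\label{three}
\sumb\bigg(\sum_{r\ge1}\frac{\Gamma(r)}r+\sum_{h\ne0}\sum_{j\in\Z}
e\Big(\frac{hj\bar k_1}{k_2}\Big)\int_0^\infty\Gamma(r)\,
\hat w\Big(\frac{hT}{k_1k_2r}\Big)e(-jr)\frac{dr}r\bigg).
\end{equation}

Write $G(x,z)=\iint\hat G(\xi,\eta)e^{-\xi x-\eta z}\,d\xi\,d\eta$, integrating over
$\Re\xi=2$ and $\Re\eta=1$, where $\hat G$ decays faster than any power. Then $\Gamma(r)$ is
the integral against $\hat G(\xi_1,\eta_1)\hat G(\xi_2,\eta_2)$ of
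\begin{equation}\label{pure}
d_1^{-\xi_1/L}d_2^{-\xi_2/L}k_2^{-\eta_1/L}k_1^{-\eta_2/L}r^{-\gamma},
\qquad\gamma=(\eta_1+\eta_2)/L .
\end{equation}
We treat each part of \eqref{three} with \eqref{pure} in place of $\Gamma(r)$.

The first sum gives $\z(1+\gamma)\Sigma(\eta_1,\eta_2)$. For the terms with $j=0$, let
$\Omega(\lambda)=\sum_{h\ne0}\hat w(h\lambda)$. This decays rapidly as $\lambda\to\infty$.
By Poisson summation and the support of $w$, it equals $-1$ for $0<\lambda\le1$. Hence
$\int_0^\infty\Omega(\lambda)\lambda^{\gamma-1}d\lambda=-1/\gamma+O(1)$, and the substitution
$\lambda=T/(k_1k_2r)$ shows that these terms give
\[
e^{-\eta_1-\eta_2}\big(-1/\gamma+O(1)\big)\Sigma(-\eta_2,-\eta_1).
\]
By Lemma~\ref{sigma}, the sum of the two contributions is $\ll\Xi^C$ and tends to $\m(Q)$
times
\begin{multline*}
\frac{(\xi_1+\eta_2)(\xi_2+\eta_1)-e^{-\eta_1-\eta_2}(\xi_1-\eta_1)(\xi_2-\eta_2)}
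{(\xi_1+\xi_2)(\eta_1+\eta_2)}\\
=1+(\xi_1-\eta_1)(\xi_2-\eta_2)\int_0^1\!\!\int_0^\infty
e^{-(\xi_1+\xi_2)x-(\eta_1+\eta_2)z}\,dx\,dz .
\end{multline*}
Integration against $\hat G(\xi_1,\eta_1)\hat G(\xi_2,\eta_2)$ produces
$\mathcal N(G)\m(Q)$, by dominated convergence.

It remains to bound the terms with $j\ne0$. Here we retain the restriction
$d_1,d_2\le T^{\nu_0}$ imposed by the support of $G$, and choose $\nu$ with
$\nu_0<\nu<4/7$. The integral over $r$ equals $|j|^\gamma V(T|hj|/k_1k_2)$, where, with signs
depending on those of $h$ and $j$,
\[
V(\lambda)=\int_0^\infty r^{-\gamma}\hat w(\pm\lambda/r)e(\pm r)\frac{dr}r .
\]
Estimating trivially if $\lambda\le1$ and integrating by parts otherwise, we get
\[
\lambda^iV^{(i)}(\lambda)\ll_i L\,\Xi^A\lambda^{-2/L}(1+\lambda)^{-A}\qquad(i\ge0).
\]
Fix $u,v,\ell$ and restrict $k_i$ to $[K_i,2K_i)$. We may discard the terms with
$|hj|>K_1K_2T^{\eps-1}$. Mellin inversion of $V$ on the line with real part $3/L$ then
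separates $n=|hj|$, $k_1$ and $k_2$ at a cost $(L\Xi)^C$.

Put $\varrho=u/(u,\ell)$ and $\ell_1=\ell/(u,\ell)$. The relation $ud_1=\ell k_1$ says that
$k_1=\varrho m$ and $d_1=\ell_1m$ for some $m$, and
$\mu(d_1)=\mu(\ell_1)\mu(m)\one_{(m,\ell_1)=1}$. The coefficients of $n$ and $k_2$ are
$\ll T^\eps$, and $(k_1,k_2)=1$. After partial summation in $m$, Lemma~\ref{kloos} shows
that this block contributes $\ll\Xi^C\ell^{-1}T^{-\delta+O(\eps)}$. Summing over $\ell$, the
dyadic ranges and the $T^{o(1)}$ pairs $u,v$ completes the proof. The uniformity holds
because the functions $\hat G$ have a common rapidly decaying majorant.
\end{proof}

\section{Controlling the Oscillatory Terms}

We turn to the terms with $k\ne0$ in \eqref{poisson}. When the M\"obius variables are long,
we use the following estimate.

\begin{lem}\label{sieve}
Fix $0<\delta<1/10$. Let $S$ be a smooth sum having two direct variables $d_1,d_2$ that
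carry $\mu$. Suppose that throughout the sum $d_1,d_2\le T^{4/7}$ and $d_1d_2\ge T^{1/2}$,
and that the product of the conjugate variables is at most $T^{1/2-2\delta}$. Then
$\av{XSW}\ll L^{-A}$.
\end{lem}

\begin{proof}
Split the variables into dyadic ranges, keeping only the $O(L^C)$ boxes that contain a
nonzero term. Write
$w(x)H(x;\mathbf z)=\int_{\R^r}w_{\boldsymbol\xi}(x)e^{-i\boldsymbol\xi\cdot\mathbf z}d\boldsymbol\xi$.
Every derivative of $w_{\boldsymbol\xi}$ decays rapidly in $\boldsymbol\xi$, while the
estimates below depend at most polynomially on $\boldsymbol\xi$. So we may fix
$\boldsymbol\xi$ and write $w_1=w_{\boldsymbol\xi}$. By Lemma~\ref{osc}, whose error terms
contribute $O(T^{-1/2})$, it suffices to bound
\[
\mathcal S=\frac1T\sum_{q\le T^{1/2-\delta}}\frac{c_q}q
\sum_mb_m\,e\Big(-\frac mq\Big)w_1\Big(\frac{2\pi m}{qT}\Big),
\qquad b=\alpha_1*\alpha_2*\alpha_3 .
\]
Here $\alpha_3$ and $c$ are bounded by a power of $\tau$. For $i=1,2$, the sequence
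$\alpha_i(d)$ is $\mu(d)$ times a fixed imaginary power of $d$, restricted to $[D_i,2D_i)$,
where $D_i\le T^{4/7}$ and $D_1D_2\gg T^{1/2}$.

We pass to multiplicative characters. If $\mathfrak g$ denotes the Gauss sum, then
\[
e\Big(-\frac mq\Big)=\sum_{\substack{q_0q_1=q\\q_0\mid m}}\frac1{\varphi(q_1)}
\sum_{\psi_1\bmod q_1}\mathfrak g(\bar\psi_1)\,\psi_1\Big(-\frac m{q_0}\Big).
\]
If $\psi_1$ is induced by the primitive character $\psi$ modulo $r$, then
$|\mathfrak g(\bar\psi_1)|\le r^{1/2}$ and $\psi_1(n)=\psi(n)\sum_{j\mid(n,q_1/r)}\mu(j)$.
Setting $\ell=q_0j$ and $f=q_1/(rj)$, we obtain
\[
e\Big(-\frac mq\Big)=\sum_{\substack{\ell fr=q\\ \ell\mid m}}\ \sums_{\psi\bmod r}
\gamma(\ell,f,\psi)\,\psi\Big(\frac m\ell\Big),\qquad
\gamma(\ell,f,\psi)\ll\frac{L^2}{fr^{1/2}},
\]
where the star indicates primitive characters. Consequently
\[
\mathcal S\ll\frac{L^2}T\sum_{\ell fR\le T^{1/2-\delta}}
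\frac{\tau(\ell f)^CR^\eps}{\ell f^2R^{3/2}}\,\mathcal V,\qquad
\mathcal V=\sum_{R\le r<2R}\ \sums_{\psi\bmod r}
\Big|\sum_mb_{\ell m}\psi(m)w_1\Big(\frac{2\pi m}{frT}\Big)\Big|,
\]
with $R$ running over powers of $2$. In $\mathcal V$ we have $m\asymp Y:=fRT$. The lemma
will follow once we show that
\begin{equation}\label{goal}
\mathcal V\ll\tau(\ell)^CYR^{1/2-\delta/4}L^{-A}.
\end{equation}
To factor $b_{\ell m}$ we use the identity
\begin{equation}\label{factor}
(\alpha*\beta)(\ell m)=\sum_{\ell_1\ell_2=\ell}\
\sum_{\substack{m_1m_2=m\\(m_1,\ell_2)=1}}\alpha(\ell_1m_1)\beta(\ell_2m_2).
\end{equation}

Let $\alpha=\alpha_1*\alpha_2$ if $D_1D_2\le T^{1-\delta}$, and otherwise let $\alpha$ be the
longer of $\alpha_1,\alpha_2$. In either case $b=\alpha*\beta$, where $\beta$ is bounded by
a power of $\tau$ and $\alpha$ is supported on integers of size $D$, with
$T^{1/2-\delta/2}\ll D\ll T^{1-\delta}$. In \eqref{factor} we then have
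$m_1\asymp Y_1=D/\ell_1$ and $m_2\asymp Y_2=Y/Y_1$. Since $\ell R\le T^{1/2-\delta}$, both
$Y_1$ and $Y_2$ are $\gg RT^{\delta/2}$. We separate the variables by Mellin inversion of
$w_1$, and apply Cauchy's inequality and the large sieve. This gives
\begin{align*}
\mathcal V&\ll\tau(\ell)^CL^C(R^2+Y_1)^{1/2}(R^2+Y_2)^{1/2}Y^{1/2}\\
&\ll\tau(\ell)^CL^C\,YR^{1/2}\big(RT^{-1/2}+T^{-\delta/4}+R^{-1/2}\big),
\end{align*}
which proves \eqref{goal} when $R\ge L^B$ and $B$ is large in terms of $A$.

Suppose now that $R<L^B$. Two applications of \eqref{factor} express $b_{\ell m}$ as a sum of
products $\alpha_1(\ell_1m_1)\alpha_2(\ell_2m_2)\alpha_3(\ell_3m_3)$, where
$\ell_1\ell_2\ell_3=\ell$, $m_1m_2m_3=m$ and $(m_1,\ell_2\ell_3)=(m_2,\ell_3)=1$. As
$D_1D_2/\ell\gg T^\delta$, one of $m_1,m_2$ ranges over integers of size $\gg T^{\delta/2}$.
We sum over that variable first, using partial summation and the Siegel--Walfisz theorem in
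the form
\[
\sum_{\substack{m\le x\\(m,\ell')=1}}\mu(m)\psi(m)\ll\tau(\ell')\,xL^{-A'}
\qquad(x\gg T^{\delta/2},\ r\le 2L^B),
\]
valid for every $A'$. The other variables are summed trivially. This yields \eqref{goal} in
the remaining range.
\end{proof}

\begin{prop}\label{oscterms}
\emph{(i)} If $G$ is admissible, then
\[
\sum_{k\ne0}\Big(\big|\av{X^k\A_GW}\big|+\big|\av{X^k|\A_G|^2W}\big|\Big)=o(1).
\]
\emph{(ii)} Let $H(x_1,z_1,x_2,z_2)$ be a fixed smooth function with compact support in the
region $x_i<4/7$, $z_i<5/4$, and let
\[
S(t)=\sum_{d_1,n_1,d_2,n_2}\frac{\mu(d_1)\mu(d_2)}{(d_1n_1d_2n_2)^{1/2+it}}
H\Big(\frac{\log d_1}L,\frac{\log n_1}L,\frac{\log d_2}L,\frac{\log n_2}L\Big).
\]
Then $\sum_{k\ne0,2}|\av{X^kSW}|=o(1)$. If for some $\eps>0$ the function $H$ vanishes
whenever $\max(z_1,z_2)\le\frac12+\eps$, then also $\av{X^2SW}=o(1)$.
\end{prop}

\begin{proof}
(i) Since $\frac47+\frac54<2$, Lemma~\ref{osc} and complex conjugation reduce both sums to
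$k=1$. Reflect the direct variable $n$. In each case the only direct variable left is
$d\le T^{4/7}$, and the signature becomes $(-1,1)$. Lemma~\ref{diag}(i) applies.

(ii) By Lemma~\ref{osc} only $k=1,2,3$ matter, and we may assume that
\[
|x_1+x_2+z_1+z_2-k|\le\tfrac1{100}
\]
on the support of $H$. By a smooth partition of unity we may also assume that either
$x_1+x_2\ge\frac12$ on the whole support, or $x_1+x_2\le\frac35$ on the whole support.

Suppose that $x_1+x_2\ge\frac12$. If $k=1$, Lemma~\ref{sieve} applies directly. If $k=2$, a
further partition and symmetry allow us to assume that $z_1\ge\frac12+\frac\eps2$. Reflecting
$n_1$ leaves one factor $X$ and a conjugate variable at most $T^{1/2-\eps/2}$, so
Lemma~\ref{sieve} applies. If $k=3$, reflect both $n_1$ and $n_2$. The product of the new
variables is at most $T^{2-z_1-z_2}\le T^{1/7+1/100}$, and Lemma~\ref{sieve} applies again.

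Suppose that $x_1+x_2\le\frac35$. If $k=1$, then $z_1+z_2\ge0.39$, and we may assume that
$z_1\ge\frac16$. Reflecting $n_1$ gives signature $(-1,1)$ and a conjugate variable at most
$T^{5/6}$. If $k=2$, reflecting $n_1$ and $n_2$ gives signature $(-2,2)$, and the product of
the direct variables is at most $T^{3/5}$. Both cases are covered by Lemma~\ref{diag}(i). If
$k=3$, then $z_1+z_2>2$, and reflecting $n_1$ and $n_2$ leaves an empty sum.
\end{proof}

\section{The Proof of Theorem \ref{main}}

Fix a small $\eps>0$. Choose a smooth $f$ with compact support in $(0,\frac47)$ such that
$0\le f\le1$ and $\int f\ge\frac47-\eps$. Put
\[
F(x)=\int_x^\infty f,\qquad
M(s)=\sum_{d\ge1}\frac{\mu(d)}{d^s}F\Big(\frac{\log d}L\Big),\qquad
G(x,z)=\upsilon(x)\upsilon(z)F(x).
\]
Then $G$ is admissible, $\mathcal N(G)=F(0)^2+\int f^2$, and
$(\z M)(\frac12+it)=\A_G(t)+O(T^{-A})$ by \eqref{zetasum}. In this section the constants
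implied in $O(\eps)$ are absolute. We begin with the one term that
Proposition~\ref{oscterms} does not dispose of.

\begin{lem}\label{triangle}
If $Q\ge0$ on $\R$, then
\[
\limsup_{T\to\infty}\big|\av{X^2\A_G^2W}\big|\le\Big(\frac\pi{392}+O(\eps)\Big)\m(Q).
\]
\end{lem}

\begin{proof}
Let $0\le\omega\le1$ be smooth, with $\omega(z)=1$ for $z\le\frac12+\eps$ and $\omega(z)=0$
for $z\ge\frac12+2\eps$. Define the admissible function
\[
G^*(x,z)=\upsilon(x)\upsilon(z)\int_0^\infty f(x+\lambda)\,\omega(z-\lambda)\,d\lambda .
\]
It agrees with $G$ when $z\le\frac12+\eps$. Proposition~\ref{oscterms}(ii), applied to
$\A_G^2-\A_{G^*}^2$, therefore allows us to replace $G$ by $G^*$. Put
$r=\frac1{14}+2\eps$. Then $G^*(x,z)=0$ for $x+z\ge1+r$, and
\begin{equation}\label{deriv}
\frac{\partial G^*}{\partial x}-\frac{\partial G^*}{\partial z}=-f(x)\omega(z)
\qquad(x\ge0,\ 0\le z\le1).
\end{equation}

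Fix a small $\eta>0$ and let $I_j=[1+j\eta,1+(j+1)\eta]$ for $j\in\Z$. Take a smooth
partition of unity $\{\rho_j\}$ with $\rho_j\ge0$ supported within distance $\eta^2$ of
$I_j$. Take also smooth functions $0\le\tilde\rho_j\le1$, equal to $1$ within $2\eta^2$ of
$2-I_j$ and supported within $3\eta^2$ of it. Put $G_j=\rho_j(x+z)G^*$ and
$\tilde G_j=\tilde\rho_j(x+z)G^*$. One of these vanishes identically unless
$|j\eta|\le r+2\eta$. The weight of $\A_{G^*}^2-\sum_j\A_{G_j}\A_{\tilde G_j}$ is zero when
$|x_1+z_1+x_2+z_2-2|\le\eta^2$, so this difference contributes $o(1)$ by Lemma~\ref{osc}.
As $W\ge0$, Cauchy's inequality and Proposition~\ref{meansq} give
\[
\limsup_{T\to\infty}\big|\av{X^2\A_{G^*}^2W}\big|
\le\m(Q)\sum_{|j\eta|\le r+2\eta}\mathcal N(G_j)^{1/2}\mathcal N(\tilde G_j)^{1/2}.
\]

For these $j$ we have $G_j(0,0)=\tilde G_j(0,0)=0$. The operator
$\frac\partial{\partial x}-\frac\partial{\partial z}$ annihilates functions of $x+z$. On the
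line $x+z=1+\lambda$, the right-hand side of \eqref{deriv} is bounded by $1$ in absolute
value and is supported on an $x$-interval of length at most $\max(r-\lambda,0)$. Hence
\[
\mathcal N(G_j)\le\eta\,(r-j\eta+O(\eta)),\qquad
\mathcal N(\tilde G_j)\le\eta\,(r+j\eta+O(\eta)).
\]
As $\eta\to0$, the resulting bound for the sum over $j$ tends to
\[
\int_{-r}^r\sqrt{r^2-\lambda^2}\,d\lambda=\frac{\pi r^2}2=\frac\pi{392}+O(\eps).\qedhere
\]
\end{proof}

By \eqref{poisson}, Lemma~\ref{osc} and Lemma~\ref{diag}(ii) with $S=1$, we have
$\gav{Q(P)}\to\m(Q)$ for every polynomial $Q$. The method of moments then gives
\begin{equation}\label{clt}
\gav{h(P)}\to\m(h)
\end{equation}
for every piecewise continuous $h$ of polynomial growth. Let $\B$ be the set of
$g\in(T,2T]$ for which $|(\z M)(\frac12+ig)|\le1/\Psi$.

\begin{prop}\label{bad}
For every fixed interval $I$, bounded or not,
\[
\limsup_{T\to\infty}\gav{\one_\B\,\one_I(P)}\le(1-\kappa+O(\eps))\,\m(\one_I).
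\]
\end{prop}

\begin{proof}
Let $Q\ge0$. From \eqref{poisson}, Lemma~\ref{diag}(ii), and Propositions~\ref{meansq} and
\ref{oscterms} we obtain
\begin{align*}
\gav{\A_GW}&=F(0)\,\m(Q)+o(1),\\
\gav{|\A_G|^2W}&=\Big(F(0)^2+\int f^2\Big)\m(Q)+o(1),\\
\gav{\A_G^2W}&=F(0)^2\,\m(Q)+e^{4i\phi}\av{X^2\A_G^2W}+o(1).
\end{align*}
Now $2(\Re\A_G)^2=|\A_G|^2+\Re\A_G^2$, while $F(0)=\frac47+O(\eps)$, $\int f^2\le\frac47$ and
\[
\frac{16}{49}+\frac27+\frac\pi{784}=\frac{16}{49\kappa}.
\]
So Lemma~\ref{triangle} gives
$\limsup\gav{(\Re\A_G)^2W}\le(\frac{16}{49\kappa}+O(\eps))\m(Q)$, and therefore
\[
\limsup_{T\to\infty}\Big\langle\Big(1-\frac{7\kappa}4\Re\A_G\Big)^2W\Big\rangle_{\mathrm{Gr}}
\le(1-\kappa+O(\eps))\,\m(Q).
\]
The squared factor is $1+o(1)$ on $\B$. Take $Q=h^2$, where $h$ is a real polynomial. The
triangle inequality and \eqref{clt} yield
\[
\limsup_{T\to\infty}\gav{\one_\B\one_I(P)}^{1/2}
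\le(1-\kappa+O(\eps))^{1/2}\,\m(h^2)^{1/2}+\m\big((\one_I-h)^2\big)^{1/2}.
\]
Polynomials are dense in the Gaussian $L^2$ space, so we may let $h\to\one_I$.
\end{proof}

It remains to compare $\z$ and $M$ with the prime sum. We say that a property holds for
\emph{almost all} $g$ if the indicator function of the exceptional set has mean
$\gav{\,\cdot\,}$ tending to zero.

\begin{lem}\label{compare}
Fix $\delta>0$. For almost all $g$,
\[
\log|\z(\tfrac12+ig)|\le(P(g)+\delta)\Psi^{1/2}\quad\text{and}\quad
\log|M(\tfrac12+ig)|\le(-P(g)+\delta)\Psi^{1/2}.
\]
\end{lem}

\begin{proof}
We use two known unconditional estimates. The first, due to Selberg (see \cite{Sel},
\cite{Ts}), is
\[
\int_T^{2T}\Big|\log|\z(\tfrac12+it)|-\sum_{p\le T^{1/100}}\frac{\cos(t\log p)}{p^{1/2}}\Big|^2dt\ll T.
\]
The second, which follows by summing \cite[Proposition 1]{RS1}, is
\[
\int_T^{2T}\big|\log|\z(\sigma+it)|-\log|\z(\tfrac12+it)|\big|\,dt\ll(\sigma-\tfrac12)TL
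\qquad(\sigma>\tfrac12).
\]
The part of the prime sum with $p>y$ has mean square $O(\log\Psi)$. Using the functional
equation when $\sigma<\frac12$, we deduce that
\begin{equation}\label{L1}
\int_T^{2T}\big|\log|\z(\sigma+it)|-\Psi^{1/2}P(t)\big|\,dt\ll T(\log\Psi)^{1/2}
\end{equation}
uniformly for $|\sigma-\frac12|\le1/L$.

The discs of radius $1/L$ centred at the points $\frac12+ig$ are disjoint. Let $J_1(g)$ and
$J_2(g)$ be the averages of $\log|\z|$ and of $|\z M|^2$ over such a disc. Since $\log|\z|$
and $\log|M|$ are subharmonic there, and $\log x\le x^2$,
\[
\log|\z(\tfrac12+ig)|\le J_1(g),\qquad\log|M(\tfrac12+ig)|\le J_2(g)-J_1(g).
\]
By \eqref{L1} and the bound $\int_T^{2T}\Psi^{1/2}|P'(t)|\,dt\ll T\log y$, we have
$\gav{|J_1-\Psi^{1/2}P|}\ll(\log\Psi)^{1/2}$. Also $\gav{J_2}\ll1$. To see this, apply
\eqref{zetasum} and Proposition~\ref{meansq} to the functions $e^{-c(x+z)}G(x,z)$ with
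$-1\le c\le1$, taking $Q=1$ and a weight that is positive on the support of $w$. Markov's
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $V(g)=\log|\z(\frac12+ig)|\,\Psi^{-1/2}$ and fix $\delta>0$. If $g\notin\B$, then
\[
\log|\z(\tfrac12+ig)|>-\log\Psi-\log|M(\tfrac12+ig)|.
\]
By Lemma~\ref{compare}, almost all $g$ therefore satisfy $V\le P+\delta$, and also
$V\ge P-\delta$ unless $g\in\B$. For these $g$,
\[
(1-\one_\B)\one_{[\alpha+\delta,\beta-\delta]}(P)\le\one_{[\alpha,\beta]}(V)
\le\one_{[\alpha-\delta,\beta+\delta]}(P)+\one_\B\one_{[\beta,\infty)}(P).
\]
Take means, apply \eqref{clt} and Proposition~\ref{bad}, and let $\delta$ and $\eps$ tend to
zero. This gives
\[
\kappa\,\m(\one_{[\alpha,\beta]})+o(1)\le\gav{\one_{[\alpha,\beta]}(V)}
\le\m(\one_{[\alpha,\beta]})+(1-\kappa)\,\m(\one_{[\beta,\infty)})+o(1).
\]
Finally $\pi/\theta'(g)\sim2\pi/L$, so the middle term differs from
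$\mathcal D_T(\alpha,\beta)$ by at most $\int_1^2|w(x)-1|\,dx+o(1)$. This integral can be
made arbitrarily small, and the theorem follows.
\end{proof}

\end{document}
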